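# Exact Asymptotic Coverage in Random Sequential Deposition of Diffusing $k$-mers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The approach to full coverage is studied for $k$-mers which are deposited and diffuse on a linear lattice. The leading long-time term of the uncovered fraction, amplitude included, is derived rigorously for every $k\ge2$ and every deposition rate, finite or infinite. For dimers and trimers the amplitude is independent of the deposition rate. For $k\ge4$ it is expressed through a lattice Green function.

**PACS**: 05.70.Ln, 68.43.Mn, 05.40.Fb

Random sequential adsorption of extended particles ends in a jammed state. If the adsorbed particles can move, small voids merge and the filling resumes. For dimers in 1D, Privman and Nielaba found a $t^{-1/2}$ approach to full coverage [1], later confirmed by long simulations [2]. Eisenberg and Baram obtained its amplitude for infinitely fast deposition [3]. They replaced the voids by exactly solvable annihilating walks [4,5], and tested this replacement numerically. A variant with dissociating dimers is solvable at one value of the rates [6].

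Less is known for longer particles. Nielaba and Privman proposed a $t^{-1/(k-1)}$ law for $k\ge4$, by analogy with the reaction $kA\to$ inert [7]. Privman and Barma developed a mean-field theory for fast diffusion [8]. At finite diffusion rate it contains an undetermined effective rate, and it leaves the marginal case $k=3$ open. For the reaction $3A\to$ inert, with diffusion constant $D$, the renormalization group predicts the density $[\ln t/(4\sqrt3\pi Dt)]^{1/2}$ [9,10]. Van den Berg and Kesten introduced the strategy of proving an approximate rate equation [11], and Stephenson extended it to $k$-body reactions in dimension at least $2k+4$ [12]. These theorems do not cover the deposition problem.

In this letter we determine the amplitudes for all $k$ and all rates, working with the deposition process itself. The leading law of Ref. [3] is the case of dimers at infinite rate.

The substrate is the initially empty lattice $\mathbb Z$. Any $k$ consecutive empty sites receive a $k$-mer at rate $\lambda\in(0,\infty]$. Each $k$-mer moves one site to the left or right, at rate $\gamma>0$ per direction, if that site is empty. For $\lambda=\infty$ the process starts from the jammed state, and a $k$-mer is added as soon as there is room. Let $\theta(t)$ be the probability that a site is covered. We shall prove that, as $t\to\infty$,

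$$1-\theta\sim(32\pi\gamma t)^{-1/2},\qquad k=2,\tag{1}$$

$$1-\theta\sim\left(\frac{\ln t}{36\sqrt3\,\pi\gamma t}\right)^{1/2},\qquad k=3,\tag{2}$$

$$1-\theta\sim\frac1k\left(\frac{1/\lambda+G_k/\gamma}{k(k-1)\,t}\right)^{1/(k-1)},\qquad k\ge4.\tag{3}$$

Here $\sim$ means that the ratio tends to one. To define $G_k$, start $k$ particles of the symmetric exclusion process, with unit rate per direction, on consecutive sites. Then $G_k$ is the mean total time that they spend on consecutive sites.

We first fix some terms, taking $\gamma=1$ by rescaling time. An empty site is a *hole*, and two adjacent holes form a *contact*. A hole at $x$ jumps to $x\pm k$ at unit rate unless $x\pm1$ is a hole. We construct the process from independent Poisson clocks attached to the sites, so its law at any time is translation invariant and mixing.

Cell $j$ consists of the sites $kj,\dots,kj+k-1$. It contains $n_t(j)$ holes and $b_t(j)\le n_t(j)$ contacts, and we put $m(t)=En_t(0)=k(1-\theta)$. Every jump takes a hole to a neighboring cell. The two jumps forbidden by a contact across a cell boundary have opposite effects on $n$. Hence

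$$\text{the drift of }n\text{ due to jumps is }\Delta(n-b),\tag{4}$$

where $\Delta$ is the lattice Laplacian. For $\lambda=\infty$ we regard a jump and the deposition it triggers as successive events. We write $p_s=e^{s\Delta}\delta_0$. Constants $c,C$ may depend on $k$, $\lambda$ and the order $q$ of any norm $\|X\|_q=(E|X|^q)^{1/q}$. Bounds on $\|\cdot\|_q$ are asserted for every finite $q$.

Dimers can be treated by comparison with Glauber's spin chain [13]. Set $\sigma_j=-1$ if one dimer covers $2j-1$ and $2j$, and $\sigma_j=1$ otherwise. Then $\sigma_j\sigma_{j+1}=(-1)^{n(j)}$, and each jump flips one spin. Away from contacts, $\sigma_j$ flips at rate $n(j-1)+n(j)$, so its drift is $\Delta\sigma_j$. Both the deposition rate and the probability of a contact are $O(|m'|)$. Thus $\Phi_t(r)=1-E\sigma_0\sigma_r$ satisfies, uniformly in $r\ge1$,

$$\partial_t\Phi=2\Delta\Phi+O(|m'|),\qquad\Phi_t(0)=0,\qquad\Phi_t(1)=2m+O(|m'|).\tag{5}$$

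A walk with generator $2\Delta$, started at 1 and absorbed at 0, survives with probability $\Theta(t)\sim(2\pi t)^{-1/2}$. Conditioned on survival, it tends to infinity in probability. By mixing, $\Phi_s(\infty)=1-m(s)^2/4$. Solving (5) from a fixed time $s$ and integrating gives

$$\int_s^T2m\,dt=\big[1+O(m(s))+o(1)\big]\int_0^T\Theta\,dt\qquad(T\to\infty).$$

This first shows that $m\to0$, so that $O(m(s))$ can be made arbitrarily small. Since $m$ is monotone, $2m\sim\Theta$ follows, which is (1).

From now on $k\ge3$. We need three ways of labeling the holes.

(a) *Ordered labels.* Holes keep their order. The *gap* between successive holes is the number of $k$-mers between them. Compare a group of consecutive holes with the same group isolated on the line, using common clocks attached to the labels. As usual for zero-range dynamics, each true gap stays at most equal to the isolated one while the group is intact. So the true group loses a member no later than the first deposition in the isolated group.

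Also, let $j_i$ be the cell of hole $i$, and let $0<\mu\le1$. Apply (4) to the holes $i\le i_0$, noting that the others can only block a jump to the right. We find that

$$Z=\sum_{i\le i_0}e^{\mu j_i}\quad\text{has jump drift at most }2\mu^2Z.\tag{6}$$

(b) *Martingale labels.* Let adjacent holes exchange labels at rate $k$. In each direction a label then moves either $k$ sites at rate 1, or one site at rate $k$. Its position, stopped at removal, is therefore a martingale with bounded jumps and rates. Its maximal displacement in time $d^2\ge1$, divided by $d$, has bounded exponential moments of every order.

Call $\psi\ge0$ *$d$-regular* if $\psi(j)\le e^{1/d}\psi(j\pm1)$. An example is the two-sided geometric probability kernel $\varphi_d=(1-d^2\Delta)^{-1}\delta_0$. Define the local density $u_d(t)=\varphi_d*n_t$. For $d$-regular $\psi$, conditionally on the past at any stopping time $t$,

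$$\Big\|\sum_i\sup_{t\le r\le t+d^2}\psi(j_i(r))\Big\|_q\le C\langle\psi,n_t\rangle,\tag{7}$$

$$\Big\|\int_t^{t+d^2}\langle\psi,b_r\rangle\,dr\Big\|_q\le Cd^2\langle\psi,n_tu_d(t)\rangle\le Cd^2\langle\psi,u_d(t)^2\rangle.\tag{8}$$

The first bound is Minkowski's inequality. For the second, the distance between two labels is a submartingale with drift at least $2k$ at contact. Their contact time therefore has mean at most $Cd$ from any state. By the Markov property, all its norms are $O(d)$. Hölder's inequality and the displacement bound give a contribution $Cd\,\psi(j_i)e^{-|j_i-j_{i'}|/d}$ for each pair, and we sum over pairs. The last step in (8) uses $\psi u_d\le C\varphi_d*(\psi u_d)$.

(c) *Stirring labels.* Shrink each $k$-mer to one site, as in Ref. [8]. On this *reduced* lattice a finite set $\xi$ of holes performs symmetric exclusion until the next deposition. Generate this motion by exchanging the contents of neighboring sites at unit rate, and continue it ignoring depositions. Duality and Liggett's inequality [14] give, for distinct sites,

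$$P(x_1,\dots,x_r\in\xi_s)\le\prod_i(p_s*\xi)(x_i).\tag{9}$$

Each set $A$ of $k$ labels is itself an exclusion process. Its gap vector $g$ performs a symmetric walk on $\{0,1,\dots\}^{k-1}$, with kernel $Q_s$. Kill this walk at rate $\lambda$ at $g=0$, and call the killing time $\zeta_A$. The next deposition occurs at $\min_A\zeta_A$.

We now solve this $k$-body problem. Every unit step in the orthant is a path of at most $k$ moves of the gap walk. Its graph thus has volume doubling and the Poincaré inequality, which imply two-sided Gaussian bounds [15]. In particular,

$$Q_s(g,g')\le C(1+s+|g-g'|^2)^{-(k-1)/2},\qquad Q_s(g,0)\ge c(1+s)^{-(k-1)/2}\quad(s\ge|g|^2).\tag{10}$$

Let $h_s(g)=P_g(\zeta\le s)$. For $s\ge2$, put $\chi(s)=1/\ln s$ if $k=3$, and $\chi(s)=s^{(3-k)/2}$ otherwise. Decomposing the time spent at the origin at the first visit, we get from (10)

$$h_{3s}(g)\ge c\chi(s)\quad(|g|^2\le s),\qquad h_s(g)\le\begin{cases}C\ln(2+s/|g|^2)/\ln s,&k=3,\\ C|g|^{3-k},&k\ge4.\end{cases}\tag{11}$$

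Let $f_s=\partial_sh_s$, and let $\lambda(g)$ be the killing rate at $g$. For $\lambda=\infty$ we omit the state $0$, and $\lambda(g)$ is the rate of jumping to it. By symmetry of the walk,

$$\kappa(s):=\sum_gf_s(g)=\sum_g\lambda(g)P_g(\zeta>s),\tag{12}$$

so $\kappa$ is nonincreasing. With $R_\omega(g)=\int_0^\infty e^{-\omega s}Q_s(g,0)\,ds$, the resolvent identity gives $E_ge^{-\omega\zeta}=R_\omega(g)/[1/\lambda+R_\omega(0)]$. Hence

$$\omega\int_0^\infty e^{-\omega s}\kappa(s)\,ds=\frac1{1/\lambda+R_\omega(0)}+O(\omega),\qquad\frac1{R_\omega(0)}=\min_{\psi(0)=1}\Big[\sum_{\rm edges}(\nabla\psi)^2+\omega\sum_g\psi^2\Big].$$

For $k\ge4$ we have $R_0(0)=G_k<\infty$.

For $k=3$ the graph is a $60^\circ$ wedge of the triangular lattice. The trial function $\psi=(1-2\ln r/\ln\omega^{-1})_+$, with $r\ge1$ the distance from the apex, bounds the minimum above by $(2\pi/\sqrt3+o(1))/\ln\omega^{-1}$. For the lower bound, decrease the weights of sites and edges on the two sides of the wedge to $1/2$, and that of the apex to $1/6$. The new form describes the gaps of three independent walkers. Its minimum is $[6\int e^{-\omega s}\sum_xp_s(x)^3ds]^{-1}$, which has the same asymptotics because $\sum_xp_s(x)^3\sim(4\sqrt3\pi s)^{-1}$. The Tauberian theorem for monotone functions yields

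$$\kappa(s)\sim\bar\kappa(s):=\begin{cases}2\pi/(\sqrt3\ln s),&k=3,\\(1/\lambda+G_k)^{-1},&k\ge4.\end{cases}\tag{13}$$

One more estimate will be used repeatedly. Follow $A$ and $j\le k$ further labels. Prescribe the leftmost site of $A$, and the sites of the further labels, just before $\zeta_A$. For $2\le s_1<s$,

$$P(\zeta_A\in[s_1,s],\text{ with these positions})\le Cs\,s_1^{-(k+j)/2}\kappa(s_1/2).\tag{14}$$

Indeed, consider the density at time $r$. By (9), each arrangement at time $r/2$ has probability at most $Cr^{-(k+j)/2}$. Summing over these arrangements and reversing time in the second half produces the factor (12) at $r/2$.

For $t\ge3$ define

$$\alpha=\frac1{k-1},\qquad\bar m=[k(k-1)\bar\kappa(t)\,t]^{-\alpha},\qquad M=\bar m\sqrt t,\qquad H=(\ln M)^2.\tag{15}$$

Equations (2) and (3) state that $m\sim\bar m$. Our large parameter is $M$, which grows like $\sqrt{\ln t}$ for $k=3$ and like a power of $t$ otherwise. We note that

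$$k\bar\kappa\bar m^{k-1}=\frac\alpha t\sim-\frac{\bar m'}{\bar m},\qquad\bar\kappa\bar m^{k-3}\asymp\chi(\bar m^{-2})\asymp M^{-2},\qquad\bar m\ln t\le CM^{-2/k}.\tag{16}$$

A quantity is *negligible*, written $O(M^{-\infty})$, if it is smaller than every power of $M$. An event is *typical* if its complement has negligible probability. For example, a label typically stays within $H\sqrt s$ of its starting point for a time $s\ge1$. If $\|X\|_q\le C$ for all $q$, then $|X|\le M^\eta$ is typical for every $\eta>0$.

We begin with the upper bound on $m$. Put $\nu=\lceil H^{3k^2}\rceil$, $\sqrt s=\nu/(H^2\bar m)$, $s'=H^{-6k}s$ and $I=[s/H,s]$. Let $\xi$ be an isolated set of $\nu$ holes of reduced span $W$, and let $\Pi$ be the probability of a deposition by time $s$. We claim that, uniformly in $\xi$,

$$(1+o(1))\,\Pi\ge\bar\kappa s\nu\left[\Big(\frac W\nu+\frac3{H\bar m}\Big)^{1-k}-o(\bar m^{k-1})\right].\tag{17}$$

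At $r\in I$ the densities of the times $\zeta_A$ add up to

$$\sum_AE\big[1_{\zeta_A>r-s'}\,f_{s'}(g_A(r-s'))\big].$$

By (10) and (12), $\max f_{s'}\le C\bar\kappa s'^{-(k-1)/2}$. We simplify the sum in three steps.

First, dropping the indicator changes its integral over $I$ by at most $\nu^k\Pi s\max f_{s'}=o(\Pi)$.

Second, replace the occupation probabilities by products of $y=p_{r-s'}*\xi$. By (9) the differences are nonnegative, and they sum to at most $\nu^k-\nu(\nu-1)\cdots(\nu-k+1)$. The error is thus at most $k^2\nu^{k-1}\max f_{s'}=o(\bar\kappa\nu\bar m^{k-1})$.

Third, discard $|g|>H\sqrt{s'}$. By time reversal these vectors carry a negligible part of $\kappa(s')$. In the remaining terms replace the product by $y(x)^k$. Since $y\le CH^{5/2}\bar m$ and $|\nabla y|\le CH^3\bar m/\sqrt s$, the error is again $o(\bar\kappa\nu\bar m^{k-1})$.

We are left with $(1-o(1))\bar\kappa\sum_xy(x)^k$. Almost all the mass $\nu$ of $y$ lies on $W+3H\sqrt s$ sites. Hölder's inequality and integration over $I$ now give the right side of (17).

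By Bonferroni's inequality it remains to bound $P(\zeta_A\in I,\ \zeta_A\le\zeta_B\le s)$ for $B\ne A$. Apply (14) to the labels of $B\setminus A$, with every position confined to $O(H\sqrt s)$ sites. The event that $\zeta_A\in I$ and $B$ then has diameter below $\sqrt sM^{-1/k}$ has probability at most $H^CM^{-2-1/k}$. For larger diameters (11) gives $h_s\le M^{-1}$, while $P(\zeta_A\in I)\le H^CM^{-2}$. All pairs together contribute $o(M^{-2})$, which proves (17).

Apply (17) and (a) to every group of $\nu$ consecutive holes at time $t$. A group which loses a member either loses an end member, or contains all $k$ holes of some deposition. The number of such groups per cell is therefore at most $(2+\nu/k)[m(t)-m(t+s)]$. There are $m$ groups per cell, and their mean span is at most $\nu(1+1/m)$. By Jensen's inequality and (16), for fixed $\eta>0$ and large $t$,

$$m(t)\ge(1+\eta)\bar m(t)\quad\Longrightarrow\quad\frac{m(t)-m(t+s)}{m(t)}\ge\Big(1+\frac\eta2\Big)\frac{\alpha s}t.$$

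Iterate $t\mapsto t+s(t)$. The numbers $s/t$ tend to zero and have infinite sum. Thus $m/\bar m$ is driven below $1+\eta$, and in one step it can rise only by a factor $1+o(1)$. Hence

$$\limsup m/\bar m\le1.\tag{18}$$

The lower bound requires control of the density fluctuations. We shall bound the moments of the local density, then bound the removal rate where this density is below $\bar m$, and finally exclude large regions free of holes.

Fix a large $T$ and any initial configuration. Let $X_t$ be the value of $u_{\sqrt T}(t)$ at the origin. By (4) its jump drift is at most $X_t/T$, so $x_t=e^{-t/T}EX_t$ is nonincreasing.

For $2\le d\le1/\bar m(T)$, cut the line into intervals of $d$ cells, and divide the holes of each into groups of $k$ consecutive ones. The leftover holes contribute at most $C/d$ to $X_t$. By (a) and (11), each group loses a member within time $3d^2$ with probability at least $c\chi(d^2)$. A hole removed within $2\sqrt T$ of its starting point lowers $X$ by a fixed fraction of its initial weight. To discard the others, use (6) and its mirror image with $\mu=1/d$, at the ends of successive blocks of $\sqrt T$ cells. Their mean initial weight is at most $Ce^{-\sqrt T/d}X_t=o(\chi(d^2))X_t$. Consequently, for $t\le T$,

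$$x_{t+3d^2}\le x_t-c\chi(d^2)(x_t-C/d).$$

Passing from $4C/d$ to $2C/d$ takes a time $O(d^2/\chi(d^2))$. Summing over dyadic $d$ gives $EX_t\le C\bar m(t)$ for $3\le t\le T$, whatever the initial configuration.

Now divide $[0,T]$ into $l\le T/3$ equal parts. At the end of each part, $X\le Cl\bar m(T)$ with conditional probability at least $1/2$. Applying (7) from the first success gives $P(X_T>l^2\bar m)\le2^{-l}+Cl^{-q}$. Since also $X\le k$,

$$\|u_{\sqrt t}(t)\|_q\le C\bar m.\tag{19}$$

To pass to shorter distances, set $\beta=1/(4k)$, $a=\beta/(40k)$ and

$$\sqrt\tau=\frac{M^a}{\bar m},\quad w=M^{4a}\sqrt\tau,\quad\Lambda=M^{5a}\sqrt\tau,\quad N=M^{7a},\quad\ell=M^{-\beta}\sqrt t,\quad S=M^{-\beta}t.\tag{20}$$

Thus $\sqrt\tau\ll w\ll\Lambda\ll\ell\ll\sqrt S$ and $\tau/t=M^{2a-2}$. The estimates below also hold with these scales frozen at any time comparable to $t$. We claim that for $\sqrt{\tau/2}\le d\le\sqrt t$ and $s\le t/2$,

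$$\|u_d(t)\|_q\le C\bar m,\tag{21}$$

$$p_{d^2}*n_t\le p_{d^2+s}*n_{t-s}+\mathcal E,\qquad\|\mathcal E\|_q\le C\bar mM^{-a/4}.\tag{22}$$

We use the standard bounds $|\nabla^ip_r|\le Cr^{-i/2}\varphi_{\sqrt r}$ for $i\le2$, $r\ge1$. By translation invariance, $\|u_d\|_q\asymp\|p_{d^2}*n\|_q$ and $\|u_d\|_q\le C(1+d'/d)\|u_{d'}\|_q$.

Suppose that (21) holds at a scale $M^{a/2}d$ or smaller. Then $\|u_d\|_q\le CM^{a/2}\bar m$ during $[t/2,t]$. Solve (4) with the heat kernel and drop the deposition term, which is negative. The martingale term has jumps $O(d^{-2})$, and its predictable variation has norm at most $CM^{a/2}\bar m/d$. By Burkholder's inequality its own norm is $O(\bar mM^{-a/4})$. The contact term has norm $O(M^a\bar m^2\ln t)$, by (8) on successive time intervals of length $d^2$. This proves (22) at scale $d$, and $s=t/2$ gives (21). Starting from (19), a bounded number of such steps covers all $d$.

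Next we compare the process with finite systems. For an interval $J$ of $O(\Lambda)$ cells, let $J^+$ be its $w$-neighborhood and $J^{++}$ its $2w$-neighborhood. At time $t$ form a *local system* by keeping only the holes in $J^+$ and packing the rest of the line. Run it with the true clocks. By (21) and (b), it typically has at most $N$ holes, all of which stay in $J^{++}$ for a time $3\tau$. We show that it typically has the same holes in $J$ as the true process throughout that time.

Mark the true holes initially to the left of $J^+$, and give another mark to those on the right. Whenever an unmarked hole touches a marked one in either system, pass the mark to both of its copies, before any deposition. Unmarked holes evolve identically in the two systems. In each system the holes with the left mark form an initial segment.

Let $Z$ be the sum (6) over this segment in both systems, with $\mu=w/(12\tau)$ and with cells counted from the left end of $J^+$. Typically $Z\le M$ initially. Each of the at most $N$ markings multiplies $Z$ by less than 7. By (6) and the maximal inequality, a left mark reaches $J$ with probability at most

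$$CM\,7^Ne^{6\mu^2\tau-\mu w}=CM\,7^Ne^{-M^{8a}/24},$$

which is negligible. The right mark is treated in the same way.

Consider now any system of at most $N$ holes, started at time 0. We also allow all holes outside some interval to be discarded at time $\tau$. The number $\mathcal D$ of its depositions during $[\tau,3\tau]$ satisfies

$$P(\mathcal D\ge1)\le N^{2k}M^{-2},\qquad P(\mathcal D\ge2)\le N^{4k-1}M^{-4}.\tag{23}$$

Indeed, there are fewer than $N$ depositions. So the first one after $\tau$, or an earlier one, follows a waiting time of at least $\tau/N$. Restart the stirring at the beginning of this wait, for which there are at most $N$ choices. Then use (14) with $s_1=\tau/N$, $s=3\tau$ and $j=0$. There are at most $N^k$ sets $A$ and typically $O(H\sqrt\tau)$ positions. Since $\bar\kappa\tau^{(3-k)/2}\le CM^{-2}$, the first bound follows.

For the second, also follow the set $B$ used in the next deposition, so that $j=k$. Removing $A$ changes the gap vector of $B$ by a bounded amount, and $\sum_gh_{3\tau}(g)\le C\tau\bar\kappa$. Up to a negligible term, the total is at most

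$$CN^{2k+1}\cdot\tau(\tau/N)^{-k}\bar\kappa\cdot H^2\tau\cdot\tau\bar\kappa\le CN^{3k+1}H^2M^{-4}.$$

It follows that depositions in the true process are sparse:

$$\big\|\text{number of depositions in }\ell\text{ consecutive cells during }[t-S,t+S]\big\|_q\le C\ell\bar mM^{-\beta/2}.\tag{24}$$

To see this, tile the region by at most $C\ell\bar mM^{2-\beta}$ blocks $J\times[r+2\tau,r+3\tau]$, with $|J|=\Lambda$. Call a block active if its local system, started at $r$, has at most $N$ holes and makes a deposition in $[r+2\tau,r+3\tau]$ before leaving $J^{++}$. Typically, inactive blocks contain no true deposition and active ones contain at most $N$. Split the blocks into nine classes by their indices modulo 3. Blocks of one class use disjoint sets of clocks. By (23), the number of active ones is dominated by a binomial variable with success probability $N^{2k}M^{-2}$. As $N^{2k+1}\ll M^{\beta/2}$, Chernoff's bound gives (24). The atypical event is controlled by (7) and (19).

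Define the normalized density $v_t=u_\ell(t)/\bar m$, so that $Ev_t=m/\bar m$. Unless otherwise indicated, fields are evaluated at the origin. We claim that, typically,

$$v_r\ge v_t-M^{-\beta/3}\qquad\text{for all }r\in[t,t+3\tau],\tag{25}$$

$$(p_{\tau/2}*n_{t+\tau})(y)\le\bar m\,(v_t+M^{-a/5})\qquad\text{for all }|y|\le2H\ell.\tag{26}$$

For (25), displacements lower $v$ by $O(\sqrt\tau/\ell)$ in norm, by (b). Depositions lower it by $O(M^{-\beta/2})$, by (24), and the change of scales lowers it by $O(\tau/t)$.

For (26), solve (4) from time $t-S$ with the test function $\psi_r=p_{t-r}*\varphi_\ell$, for which $\Delta\psi_r\le\psi_r/\ell^2$. This gives

$$u_\ell(t)\ge p_S*\varphi_\ell*n_{t-S}-\mathcal E'.$$

In units of $\bar m$, the martingale part of $\mathcal E'$ has norm $O(M^{\beta-1/2})$. The contact part has norm $O(M^\beta\bar m)$, by (8). The deposition part has norm $O(M^{-\beta/2}\ln M)$, by (24) and the bound $\sup_r\psi_r(x)\le Ce^{-c|x|/\sqrt S}/(\ell+|x|)$.

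On the other hand, (22) bounds the left side of (26) by $(p_{S+3\tau/2}*n_{t-S})(y)+\mathcal E$. The two averages of $n_{t-S}$ differ in norm by $O(\bar mH\ell/\sqrt S)$. This proves (26), with room to spare, at each $y$. A union bound on a grid of mesh $\lceil\sqrt\tau/M\rceil$, together with the bound on $\nabla p$, covers all $y$.

We can now bound the removal rate with the correct constant. Fix $0<\delta<1$. Let $Y\in[0,1]$ be determined at time $t$ and vanish unless $v_t\le\delta$. Let $J$ consist of $\Lambda$ cells within $H\ell$ of the origin, and let $\mathcal D_J$ count its depositions during $[t+2\tau,t+3\tau]$.

Start a finite system from the holes in $J^{++}$ at time $t$. At time $t+\tau$ keep only the set $\xi$ of its holes in $J^+$. Applying the comparison above twice shows that this system typically reproduces $\mathcal D_J$.

Up to a shift, the reduced coordinates of $\xi$ differ from the cell coordinates by $O(N)$. This changes $p_{\tau/2}*\xi$ by $O(N^2/\tau)=o(\bar m)$. So when $Y>0$, (26) gives $p_r*\xi\le(\delta+o(1))\bar m$ for all $r\ge\tau/2$. Use (9) at a time $\tau/2$ before the deposition. The probability that the first deposition of $\xi$ falls in $[t+2\tau,t+3\tau]$ is then at most

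$$\tau\,\kappa(\tau/2)\,[(\delta+o(1))\bar m]^{k-1}\,|\xi|.$$

By (23), histories with two or more depositions after $t+\tau$ contribute at most $N^{4k}M^{-4}=o(\tau/t)$. They contribute nothing if $J^{++}$ has no holes. Therefore

$$E[Y\mathcal D_J]\le\big(\delta^{k-1}+o(1)\big)\frac{\alpha\tau}{kt}\,E[Y\,n_t(J^{++})]+O(M^{-\infty}).\tag{27}$$

Let $V$ be the decrease of $v$ caused by depositions during $[t+2\tau,t+3\tau]$, plus the integral of $\varphi_\ell*b/(\ell^2\bar m)$ over this interval. Then

$$E[YV]\le\big(\alpha\delta^{k-1}+o(1)\big)\frac\tau t\,E[Yv_t]+O(M^{-\infty}).\tag{28}$$

For the deposition part, sum (27) over all translates of $J$ with weight $k\varphi_\ell/(\Lambda\bar m)$, and use $w\ll\Lambda\ll\ell$. Cells beyond $H\ell/2$ have negligible weight. For the contact part use (8) with $d=2\sqrt\tau$. Typically $u_d\le M^a\bar m$ in the relevant region, so this part adds only $O(M^{2\beta+a}\bar m)=o(1)$ to the coefficient. The constant $\alpha\delta^{k-1}$ is smaller than $\alpha$, so holes in dilute regions disappear more slowly than $\bar m$ decays.

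To exploit this we must know that $m/\bar m$ is not itself negligible. We show that

$$M^{11}m/\bar m\ \text{ is unbounded}.\tag{29}$$

Suppose the contrary. Then $m=o(t^{-1/2})$. Moreover, by (8), (19) and Schwarz's inequality,

$$\int_t^{2t}Eb_r\,dr\le Ct\,Eu_{\sqrt t}^2\le Ct\,(m\bar m^3)^{1/2}\le CM^{-7/2}.$$

This is summable over dyadic $t$. Consider the sublattice order parameter $\Psi_t=T^{-1/2}\sum_xe^{2\pi ix/k}$, where $x$ runs over the left ends of $k$-mers in $[0,\sqrt T]$. Away from the ends of this interval, the two jumps of a hole without contacts change $\Psi$ by opposite amounts. Collecting depositions, contacts, end effects and the martingale term gives

$$E|\Psi_T-\Psi_s|\le C\Big[m(s)+\int_s^\infty Eb_r\,dr+\varepsilon+\sqrt\varepsilon\Big],\qquad\varepsilon=T^{-1/2}\int_s^Tm\,dr.$$

Let $T\to\infty$ at fixed $s$. Then $\varepsilon\to0$, and $\Psi_s\to0$ by mixing. But the interval is free of holes at time $T$ with probability tending to one, so $|\Psi_T|\to1/k$. For large $s$ this is a contradiction.

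We are ready to prove the lower bound. Put $z_t=F(v_t)$, with the concave function $F(v)=1-(1-v/\delta)_+^{1000k}$. Distinguishing whether $\delta-v$ exceeds $M^{-\beta/6}$, one finds for $v'\ge v-M^{-\beta/3}$

$$F'(v')\le(1+o(1))F'(v)+M^{-30},\qquad|F''(v')|\le CM^{\beta/6}F'(v)+M^{-30}.\tag{30}$$

By (4) and the definition of $\varphi_\ell$, the drift of the field $v$, apart from depositions, is

$$\mathcal A_tv-\frac{\bar m'}{\bar m}v+\frac{b-\varphi_\ell*b}{\ell^2\bar m},\qquad\mathcal A_tv=\Delta v+\frac{2\ell'}\ell(\varphi_\ell*v-v).$$

For large $t$ we have $\ell'>0$, so $\mathcal A_t$ generates a random walk. Concavity then gives $F'(v)\mathcal A_tv\ge\mathcal A_tF(v)$. We may therefore write

$$dz=\mathcal A_tz\,dt+dU-dL+d\mathcal N.\tag{31}$$

Here $\mathcal N$ is the martingale of compensated jumps, and the gain $U$ and the loss $L$ are increasing. The gain satisfies $dU\ge(\alpha-o(1))vF'(v)\,dt/t$. The loss consists of the drops at depositions, the term $F'(v)\,\varphi_\ell*b\,dt/(\ell^2\bar m)$, and the second-order Taylor remainders of the jumps.

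Let $\Gamma(t)=E[v_tF'(v_t)]/t$. A jump changes $v$ by less than $M^{-\beta/3}$, and the squared changes accumulate at rate at most $Cv/(\ell^3\bar m)=CvM^{3\beta-1}/t$. By (30), the remainders have mean rate $o(\Gamma)+O(M^{-30}/t)$.

For the other two losses use (25), (30) and (28), with $Y$ proportional to $F'(v_t)$. Their mean over $[t+2\tau,t+3\tau]$ is at most $(\alpha\delta^{k-1}+o(1))\tau\Gamma(t)+O(M^{-30})$. Divide by $\tau(t)$ and integrate over $t$. Since $\tau'\to0$, each instant is counted with weight $1+o(1)$. Hence there are constants $0<\alpha_1<\alpha_2$ such that, for large $t_0$ and $t_1=t_0+3\tau(t_0)$,

$$EL[t_1,T]\le\alpha_1\int_{t_0}^T\Gamma\,dt+CM(t_0)^{-26},\qquad EU[t_1,T]\ge\alpha_2\int_{t_1}^T\Gamma\,dt.\tag{32}$$

By (29) we can choose for $t_1$ a late time at which $M^{11}m/\bar m$ reaches a new maximum. Then $y:=Ev_{t_1}\ge M^{-11}$, and $Ev_t\le2y$ on $[t_0,t_1]$. Thus $\int_{t_0}^{t_1}\Gamma\,dt\le CyM^{2a-2}$. Also $Ez_{t_1}\ge y/M-O(M^{-\infty})$, because $F(v)\ge v/M$ for $v\le M$. The term $\mathcal A_tz$ has zero mean, so (31) and (32) give, for all $T\ge t_1$,

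$$1\ge Ez_T\ge\frac y{2M(t_1)}+(\alpha_2-\alpha_1)\int_{t_1}^T\Gamma\,dt.$$

Therefore $\int^\infty\Gamma\,dt<\infty$. By (32) the total mean loss is finite, and then so is the total mean gain. Hence $Ez_T$ tends to a limit $z_\infty>0$.

Finally, $z_T$ becomes nonrandom. Let $K_{r,T}$ be the transition kernel generated by $\mathcal A$. It contains $p_{T-r}$ as a convolution factor, so $K_{r,T}\le C(T-r)^{-1/2}$. By (31),

$$z_T=K_{s,T}*z_s+\int_s^TK_{r,T}*(dU-dL+d\mathcal N).$$

By mixing, the first term tends to the constant $Ez_s$ in mean square as $T\to\infty$. The gain and loss terms have mean absolute value at most $E(U+L)[s,\infty)$, which vanishes as $s\to\infty$. A jump from cell $j$ changes the martingale term by at most $C(K_{r,T}*\varphi_\ell)(j)/(\ell\bar m)$. Its variance is therefore at most

$$C\int_s^T\frac{M(r)^{2\beta-1}}{\sqrt{r(T-r)}}\,dr\le CM(s)^{2\beta-1}.$$

Thus $z_T\to z_\infty$ in probability. If $z_\infty<1$, then $v_T$ tends to a constant in $(0,\delta)$, and $t\Gamma(t)$ has a positive limit. This contradicts the integrability of $\Gamma$. Hence $z_\infty=1$, and $\liminf m/\bar m\ge\delta$. Letting $\delta\to1$ and recalling (18), we obtain $m\sim\bar m$. Restoring $\gamma$ gives (2) and (3).

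To summarize, the leading approach to full coverage has been established for every particle length $k\ge2$ and all rates. For dimers with $\gamma=\epsilon/2$, Eq. (1) gives the particle deficit $1/(8\sqrt{\pi\epsilon t})$ of Ref. [3], and shows that it holds however slow the deposition is. For trimers the logarithmic factor is present, and the amplitude is the renormalization group value [9] with $D=9\gamma$. For $k\ge4$ the long-time mean-field law of Ref. [8] is exact once the deposition rate is replaced by $\lambda/(1+\lambda G_k/\gamma)$. For fast deposition this effective rate saturates at $\gamma/G_k$. Corrections to these leading terms are not treated here.
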